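\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{chernoff}{Chernoff's Inequality}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\conv}{conv}

\title{Approximating the Simplicial Depth by Rounding Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, the simplicial depth of a point $q$ counts the
$d$-simplices that they span and that contain $q$. Afshani, Sheehy and Stein
showed that, in the plane, a data structure of near-linear size can approximate
this number with relative error $\eps$ in polylogarithmic time. Their proof uses
martingales, shallow cuttings and range searching in eight dimensions.

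We give a short, elementary proof. Split the points by the line through $q$ and a
centerpoint, and sort each side by angle around $q$. A counting argument shows
that the depth hardly changes if every point is replaced by one of approximately
the same rank. Such replacements can be found from convex hulls of random samples.
This gives $O(n\log n)$ expected space and preprocessing time and
$O(\eps^{-2}\log^4 n)$ query time, and with high probability the answers to all
queries are correct. We also give short proofs of the two other approximation
theorems of Afshani et al., for three dimensions and for any fixed dimension.
\end{abstract}

\section{Introduction}
For a set $P$ of $n$ points in $\R^d$ and a point $q$, the \emph{simplicial
depth}~\cite{Liu} $\sigma_P(q)$ counts the $(d+1)$-element subsets of $P$ whose
convex hull contains $q$. A \emph{relative $\eps$-approximation} of $\sigma_P(q)$
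is a number that differs from it by at most $\eps\sigma_P(q)$.

Our subject is the central result of Afshani, Sheehy and
Stein~\cite[Theorem~3.3]{ASS}: for fixed $\eps>0$, a planar point set can be
preprocessed in $\tO(n)$ expected time and $\tO(n)$
space\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in
$n$.} so that a query $q$ is answered in $\tO(1)$ expected time by a number that,
with high probability, is a relative $\eps$-approximation of $\sigma_P(q)$.

\paragraph*{Previous and Related Results.}
The depth of a single point can be computed exactly in $O(n\log n)$ time in the
plane~\cite{GSW,KM,RR}, and Pilz, Welzl and Wettstein~\cite{PWW} achieved
$O(n^{d-1})$ time for $d\ge3$. The simplices themselves can be listed in
output-sensitive time for $d\le 3$~\cite{EEM}. Afshani et al.\ used their planar
structure to approximate the depth in $\R^3$ in $\tO(n)$ time, and they gave a
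separate $\tO(n^{d/2+1})$ algorithm for fixed
$d$~\cite[Theorems~7.1 and~6.5]{ASS}. The last bound can now be improved by a
general tool: the hypergraph edge estimator of Dell, Lapinskas and
Meeks~\cite[Theorem~1]{DLM}, with linear programming as its independence oracle,
takes $\tO(n^{1+\lfloor d^2/4\rfloor/(d+1)})$ time. It yields neither a query
structure nor near-linear time in $\R^3$. We know of no proof of the planar theorem
other than the original one.

\paragraph*{Our Results.}
Sections~\ref{sec:struct}--\ref{sec:report} contain a complete proof of the planar
theorem, in a slightly stronger form (Theorem~\ref{thm:2d}): the query time is
worst-case, and one event of high probability makes all answers correct.
The remaining two sections are not needed for this. They recover the other
approximation theorems of~\cite{ASS}. Section~\ref{sec:hdim} obtains
$\tO(n^{(d+1)/2})$ time without the Gale transform; this improves
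on~\cite{ASS}, but not on the consequence of~\cite{DLM} above.
Section~\ref{sec:3d} obtains $\tO(n)$ time in $\R^3$ without the colorful
Carath\'eodory theorem. These two sections keep the overall strategies
of~\cite{ASS}. No result of that paper is assumed anywhere.

\paragraph*{Technical Ideas.}
A single point may be a vertex of most of the triangles containing $q$, so the
depth in a random sample need not be concentrated. The proof in~\cite{ASS}
therefore finds these heavy points, using shallow cuttings and eight-dimensional
dominance reporting. It counts their triangles with a second data structure,
samples the other points under the control of Azuma's inequality, and recurses.

We never look for heavy points and never estimate a number of triangles by
sampling in the plane. Instead, we prove a deterministic statement
(Lemma~\ref{lem:round}): the depth is stable under small \emph{relative} errors in
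the angular ranks of the points, provided that the ranks are counted from the ray
pointing away from a centerpoint. Randomness is used only to find a point of
approximately a given rank in a list.

The ingredients of this argument are familiar. Reading triangles off the angular
order is the basis of the exact algorithms~\cite{GSW,KM,RR,EEM}. Counting segments
that cross a ray appears in the proof of the Boros--F\"uredi theorem by Fox et
al.~\cite{FGLNP}, who follow Gromov. Inequality~\eqref{eq:iso} is the usual
canonical-path bound on the expansion of a product of two complete graphs.
Hierarchies of samples are standard in approximate counting~\cite{AH}, and so are
trees of convex hulls in geometric searching~\cite{OvL}. Our contribution is the
stability lemma and the resulting reduction to rank queries.

\section{Structural Lemmas and Preliminaries}\label{sec:struct}

\subsection{Notation}
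As in~\cite{ASS}, $P\cup\{q\}$ is in general position: $q\notin P$, and no $d+1$
of these points lie on a hyperplane. We work in the real RAM, assume $n\ge6$ and
$0<\eps\le1$, and write $\sigma=\sigma_P(q)$ and $[m]=\{1,\dots,m\}$. An
\emph{$\alpha$-sample} contains each point of $P$ independently with probability
$\alpha$. \emph{With high probability} means with probability at least $1-n^{-c}$,
for any constant $c$ fixed in advance, and $C$ denotes a sufficiently large constant
depending on $c$.

The planar proof uses the following classical facts. A \emph{centerpoint} of
$P\subset\R^2$ is a point $o$ such that every closed halfplane containing $o$
contains at least $n/3$ points of $P$; one exists and can be found in $O(n)$
time~\cite{JM}. The convex hull of $m$ lexicographically sorted points can be
computed in $O(m)$ time, and its tangents through an outside point in $O(\log m)$
time~\cite{PS}. Finally, we need one tail bound.

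\begin{chernoff}
If $X$ is binomially distributed, $\E X\le\mu$ and $0<\gamma\le1$, then
$\Pr[\,|X-\E X|\ge\gamma\mu\,]\le 2e^{-\gamma^2\mu/3}$.
\end{chernoff}

\subsection{Bounding the Simplicial Depth with a Staircase}
Let $d=2$ and fix a centerpoint $o$. Given $q$, call the line through $o$ and $q$
the \emph{axis}, and picture it as vertical with $o$ below $q$. (If $q=o$, use a
fixed directed line through $o$.) The axis contains at most one point of $P$. Let
$L$ consist of the points of $P$ on or to the left of the axis, and let
$R=P\setminus L$. Then $q\notin\conv(L)$ and $q\notin\conv(R)$.

Let $\theta(p)\in[0,\pi]$ be the angle between $p-q$ and the upward direction. List
$L=(a_1,\dots,a_l)$ and $R=(b_1,\dots,b_r)$ by increasing $\theta$; there are no
ties within a list. Each segment $a_ib_j$ meets the axis in exactly one point, which
is not $q$. In the table $[l]\times[r]$, consider the set of cells
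\[
  Y=\{(i,j): a_ib_j \text{ meets the axis above } q\}
   =\{(i,j):\theta(a_i)+\theta(b_j)<\pi\}.
\]
This is a \emph{staircase}: if $(i,j)\in Y$, then $[i]\times[j]\subseteq Y$.

For any set $Z$ of cells, a \emph{mixed pair} is an unordered pair of cells in a
common row or column, exactly one of which is in $Z$. If $Z$ has $u_i$ cells in row
$i$ and $v_j$ cells in column $j$, the number of mixed pairs is
\begin{equation}\label{eq:mixed}
  \partial(Z)=\sum_{i=1}^l u_i(r-u_i)+\sum_{j=1}^r v_j(l-v_j).
\end{equation}

\begin{lemma}\label{lem:mixed}
$\sigma=\partial(Y)$.
\end{lemma}
\begin{proof}
A triangle containing $q$ has vertices in both $L$ and $R$. The triangle
$a_ib_jb_{j'}$ meets the axis in the interval between the points where $a_ib_j$ and
$a_ib_{j'}$ meet it. So it contains $q$ if and only if exactly one of $(i,j)$ and
$(i,j')$ is in $Y$. In the same way, the triangles $a_ia_{i'}b_j$ containing $q$
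correspond to the mixed pairs in columns.
\end{proof}

The next lemma is the only place where we use that $o$ is a centerpoint.

\begin{lemma}\label{lem:lower}
$n|Y|\le36\sigma$.
\end{lemma}
\begin{proof}
Let $\overline Y$ be the complement of $Y$ in the table. Given $(i,j)\in Y$ and
$(i',j')\in\overline Y$, one of the two steps $(i,j)\to(i,j')\to(i',j')$ is a mixed
pair. A mixed pair in a row determines $i,j,j'$, so it arises at most $l$ times. A
mixed pair in a column determines $i,i',j'$, so it arises at most $r$ times. Hence
\begin{equation}\label{eq:iso}
  |Y|\cdot|\overline Y|\le n\,\partial(Y)=n\sigma .
\end{equation}

It remains to show that $|\overline Y|\ge n^2/36$. Put $m=\lceil n/6\rceil$. The
axis contains $o$, so $l,r\ge n/3-1\ge n/6$, and thus $l,r\ge m$. Suppose that
$(l-m+1,r-m+1)\in Y$. Draw the line through $q$ parallel to $a_{l-m+1}b_{r-m+1}$.
The closed halfplane below it contains $o$. It misses $a_{l-m+1}$ and $b_{r-m+1}$,
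and therefore also all earlier points of the two lists. So it contains at most
$2(m-1)<n/3$ points of $P$, a contradiction. As $Y$ is a staircase, all $m^2$ cells
with $i>l-m$ and $j>r-m$ lie in $\overline Y$.
\end{proof}

Call a map $f\colon[l]\to[l]$ a \emph{$\delta$-rounding} if
$(1-\delta)i\le f(i)\le i$ for all $i$. Our key lemma says that we may replace each
$a_i$ by $a_{f(i)}$, and do likewise in $R$.

\begin{lemma}\label{lem:round}
Let $0<\delta\le1/5$, let $f$ and $g$ be $\delta$-roundings of $[l]$ and $[r]$, and
let $Y'=\{(i,j):(f(i),g(j))\in Y\}$. Then
$|\partial(Y')-\sigma|\le108\,\delta\sigma$.
\end{lemma}
\begin{proof}
Since $Y$ is a staircase, $Y\subseteq Y'$. View the cell $(i,j)$ as the unit square
$[i-1,i]\times[j-1,j]$. If $(i,j)\in Y'$, then $Y$ covers the rectangle
$[0,f(i)]\times[0,g(j)]$, which contains the square $(i,j)$ scaled by $1-\delta$
about the origin. Thus $Y$ covers all of $Y'$ scaled by $1-\delta$. Comparing areas,
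\[
  |Y'|\le(1-\delta)^{-2}|Y|\le(1+3\delta)|Y|.
\]
So $Y'$ arises from $Y$ by adding at most $3\delta|Y|$ cells. A cell shares a row or
column with fewer than $n$ others, so each addition changes $\partial$ by at most
$n$. By Lemmas~\ref{lem:mixed} and~\ref{lem:lower},
$|\partial(Y')-\sigma|\le3\delta n|Y|\le108\,\delta\sigma$.
\end{proof}

\subsection{Roundings from Random Samples}\label{sec:samples}
For $0\le k\le\log_2 n$, let $S_k$ be a $2^{-k}$-sample; in particular, $S_0=P$. Put
$s=\lceil C\delta^{-2}\ln n\rceil$. To each rank $i\in[n]$ we assign a
\emph{label} $(k,t)$. If $i<2s$, the label is $(0,i)$. Otherwise it is determined by
\[
  s\le i/2^k<2s,\qquad t=\lceil(1-\delta/2)\,i/2^k\rceil .
\]
In both cases $t\le2s$. For $i\in[l]$ with label $(k,t)$, define $f(i)$ by letting
$a_{f(i)}$ be the $t$-th point of the list $L\cap S_k$. Define $g$ from $R$ in the
same way.

\begin{lemma}\label{lem:samples}
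With high probability, $f$ and $g$ are well defined and are $\delta$-roundings for
all query points $q$ simultaneously.
\end{lemma}
\begin{proof}
Fix a list $L$ and $i\in[l]$. If $i<2s$, then $f(i)=i$. Otherwise let $(k,t)$ be the
label of $i$ and $\mu=i/2^k\ge s$. Let $X$ count the points of $L\cap S_k$ whose rank
in $L$ is at most $i$, and let $X'$ count those whose rank is less than
$(1-\delta)i$. Then $\E X=\mu$ and $\E X'\le(1-\delta)\mu$. By Chernoff's
inequality, $X'<(1-\delta/2)\mu<X$ except with probability
$4e^{-\delta^2s/12}\le4n^{-C/12}$. These inequalities give $X'<t\le X$, which says
that $f(i)$ exists and $(1-\delta)i\le f(i)\le i$. The same holds for $g$.

The lists $L$ and $R$ depend only on the face containing $q$ in the arrangement of
the lines spanned by $P\cup\{o\}$. There are $O(n^4)$ faces of all dimensions, and
a union bound over faces and ranks finishes the proof.
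\end{proof}

\section{Approximating the Simplicial Depth in the Plane}\label{sec:2d}
To evaluate $f$ and $g$, we need only the first $2s$ points of each sample on each
side of the axis. The following lemma, proved in Section~\ref{sec:report}, provides
them.

\begin{lemma}\label{lem:report}
Given $o$, a set $S\subseteq P$ can be preprocessed in $O(|S|\log n)$ time and space
so that, given $q$ and $t\ge1$, we can find $|L\cap S|$ and the first $t$ points of
$L\cap S$ (all of them, if there are fewer) in $O(t\log^2n)$ time. The same holds
for $R\cap S$.
\end{lemma}

\paragraph*{Preprocessing.}
Compute a centerpoint $o$, draw the samples $S_k$, and apply
Lemma~\ref{lem:report} to each. The total size of the samples is less than $2n$ in
expectation and is always $O(n\log n)$.

\paragraph*{Answering a Query.}
Put $\delta=\eps/108$. Find $l$ and $r$ from $S_0$, and find the first $2s$ points of
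$L\cap S_k$ and of $R\cap S_k$ for every $k$. This takes $O(s\log^3n)$ time. If $f$
or $g$ is undefined somewhere, return $0$. Otherwise return $\partial(Y')$, where
\[
  Y'=\{(i,j):\theta(a_{f(i)})+\theta(b_{g(j)})<\pi\}.
\]
Whenever the event of Lemma~\ref{lem:samples} occurs, the error is at most
$\eps\sigma$ by Lemma~\ref{lem:round}.

To compute $\partial(Y')$, note that the ranks with a given label form an interval
whose endpoints are given by the formulas in Section~\ref{sec:samples}. So $Y'$ has
$O(s\log n)$ blocks of identical rows, each with a known size and a known
representative $a_{f(i)}$, and the same is true of its columns. Sort the column
blocks by the angles of their representatives and form prefix sums of their sizes.
For each row block, a binary search for $\pi-\theta(a_{f(i)})$ then gives $u_i$. The
$v_j$ are found symmetrically, and \eqref{eq:mixed} is summed block by block. This
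takes $O(s\log^2n)$ time. All comparisons of angles are orientation tests. We have
proved the main theorem.

\begin{theorem}\label{thm:2d}
Let $P\subset\R^2$ have $n$ points and let $0<\eps\le1$. There is a data structure
with size and construction time $O(n\log n)$ in expectation, and $O(n\log^2n)$ in
the worst case, that answers a query $q$ in $O(\eps^{-2}\log^4n)$ worst-case time.
With high probability, the answer is a relative $\eps$-approximation of
$\sigma_P(q)$ for every $q$ such that $P\cup\{q\}$ is in general position.
\end{theorem}

\section{Proof of Lemma~\ref{lem:report}}\label{sec:report}
\begin{proof}
Sort $S$ by polar angle around $o$, placing $o$ first if $o\in S$, and build a
balanced binary tree on this sequence. Each node stores the convex hull of the points
in its subtree. By merging lexicographically sorted lists from the bottom up, all
hulls are built in $O(|S|\log n)$ time and space.

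Since the axis passes through $o$, the set $L\cap S$ consists of at most three
intervals of the sequence, which we find by binary search. This gives $|L\cap S|$
and a partition of $L\cap S$ into $O(\log n)$ subtrees. For a node whose points all
lie in $L$, let its \emph{key} be the least value of $\theta$ among these points.
The key is attained at a tangent from $q$ to the stored hull, so it is found in
$O(\log n)$ time.

Put the roots of the subtrees in a priority queue, and repeatedly remove the node of
least key. If it is a leaf, report its point; otherwise insert its two children. The
nodes in the queue always partition the unreported points of $L\cap S$. Hence the
points are reported in order, and every removed node lies on the path from the root
to the next reported leaf. Reporting $t$ points thus takes $O(t\log n)$ queue
operations and key computations, each costing $O(\log n)$. The case of $R$ is
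symmetric.
\end{proof}

\section{Approximation in Fixed Dimensions}\label{sec:hdim}
Following~\cite{ASS}, we enumerate when the depth is small and sample when it is
large. The difference is that we search among the facets that cross a ray, and not
among the simplices. From here on, $d\ge2$ and $\eps$ are constants. We use that a
linear program with $O(1)$ variables and $n$ constraints can be solved in $O(n)$
time~\cite{Meg}. In particular, we can test whether $q\in\conv(P)$. We assume that
it is, since otherwise $\sigma=0$.

For $p\in P$, let $\rho_p$ be the ray from $q$ in direction $q-p$, and let $\F(p)$
be the family of $d$-subsets of $P\setminus\{p\}$ whose convex hull meets $\rho_p$.
By general position, $\rho_p$ crosses each such hull transversally in its relative
interior. So every simplex containing $q$ has exactly one facet in $\F(p)$, the one
through which $\rho_p$ leaves it. Moreover, $F\in\F(p)$ if and only if the simplex
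$F\cup\{p\}$ contains $q$. Hence
\begin{equation}\label{eq:sum}
  \sum_{p\in P}|\F(p)|=(d+1)\sigma .
\end{equation}

\subsection{Small Depth: Searching Along a Ray}
\begin{lemma}\label{lem:search}
Given $p\in P$, we can compute $\sigma$ in $O(n|\F(p)|\log n)$ time.
\end{lemma}
\begin{proof}
Call two members of $\F(p)$ adjacent if they share $d-1$ points. Let $F_0\in\F(p)$
be the facet of $\conv(P)$ through which $\rho_p$ leaves. It is given by the tight
constraints when $\langle y,q-p\rangle$ is maximized subject to
$\langle y,x-q\rangle\le1$ for all $x\in P$. For any other $F\in\F(p)$, the
hyperplane of $F$ separates some $x\in P\setminus\{p\}$ from $q$. The ray enters the
simplex $F\cup\{x\}$ through $F$ and leaves it, farther from $q$, through an adjacent
member of $\F(p)$. Repeating this step must end at $F_0$, so $\F(p)$ is connected.

Run a breadth-first search from $F_0$, keeping the discovered sets in a balanced
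search tree. At each $F$, scan all $x\in P\setminus F$ to find the neighbors of $F$
and to count the simplices $F\cup\{x\}$ containing $q$. Every simplex containing $q$
is counted exactly once.
\end{proof}

\subsection{Large Depth: Sampling Candidates}
\begin{lemma}\label{lem:cand}
Suppose that we can draw uniformly, in constant time, from a family of $N$ simplices,
where $N$ is known. Given $T\ge1$, we can estimate in $O(T\log n)$ time how many of
them contain $q$. If $N\le T\sigma$, the error is at most $\eps\sigma$ with high
probability.
\end{lemma}
\begin{proof}
Assume $N>0$. Draw $m=\lceil C\eps^{-2}T\ln n\rceil$ members independently and, if
$X$ of them contain $q$, return $NX/m$. Apply Chernoff's inequality with
$\gamma=\eps$ and $\mu=m\sigma/N\ge C\eps^{-2}\ln n$.
\end{proof}

\subsection{Combining the Two Methods}
\begin{theorem}\label{thm:hd}
For $n$ points in $\R^d$, a relative $\eps$-approximation of $\sigma_P(q)$ can be
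computed with high probability in $\tO(n^{(d+1)/2})$ time.
\end{theorem}
\begin{proof}
Put $T=n^{(d+1)/2}$. Run the search of Lemma~\ref{lem:search} for
$\lceil C\ln n\rceil$ independent uniformly random points $p\in P$, abandoning a run
once it has discovered more than $2(d+1)T/n$ sets. A completed run gives $\sigma$
exactly. If no run completes, apply Lemma~\ref{lem:cand} to all
$N=\binom n{d+1}\le T^2$ simplices. The total time is $\tO(T)$.

If $\sigma\le T$, each run completes with probability at least $1/2$, by
\eqref{eq:sum} and Markov's inequality, so with high probability some run does. If
$\sigma>T$, then $N\le T\sigma$, and the estimate is correct with high probability.
\end{proof}

\section{Near-Linear Time in Three Dimensions}\label{sec:3d}
We use the reduction to the plane from~\cite{ASS}. It needs a halfspace that omits
few points compared with the depth. We find one by the sampling method
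of~\cite{AH,ASS}, and we bound the depth by a first-moment argument on the same
samples.

\begin{lemma}\label{lem:half}
Let $d=3$. In $\tO(n)$ time we can find, with high probability, an open halfspace
$h$ with $q$ on its boundary such that $A=P\setminus h$ satisfies
$n|A|^2=O(\sigma\log^2n)$.
\end{lemma}
\begin{proof}
Put $K=\lceil\log_2(2n)\rceil$. For each $j\in[K]$, draw $\lceil C\ln n\rceil$
independent $2^{-j}$-samples. For each sample whose convex hull misses $q$, find by
linear programming an open halfspace that contains the sample and has $q$ on its
boundary. Return the halfspace that omits the fewest points of $P$.

Let $k\ge0$ be the least integer for which the hull of a $2^{-k}$-sample misses $q$
with probability at least $1/2$. We have $1\le k\le K$, because $q\in\conv(P)$ and a
$2^{-K}$-sample is empty with probability at least $1/2$. With high probability, one
of our $2^{-k}$-samples yields a halfspace. Halfspaces cut off $O(n^3)$ different
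subsets of $P$, and a $2^{-k}$-sample avoids a given set of at least $C2^k\ln n$
points with probability at most $n^{-C}$. So $|A|=O(2^k\log n)$ with high
probability.

By the choice of $k$, a $2^{1-k}$-sample spans a simplex containing $q$ with
probability greater than $1/2$. When it does, it contains a member of $\F(p)$ for
every $p\in P$. Hence $|\F(p)|\,2^{3(1-k)}\ge1/2$ for every $p$, and \eqref{eq:sum}
gives $\sigma\ge n8^k/64$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:3d}
For $n$ points in $\R^3$, a relative $\eps$-approximation of $\sigma_P(q)$ can be
computed with high probability in $\tO(n)$ time.
\end{theorem}
\begin{proof}
Take $h$ and $A$ from Lemma~\ref{lem:half} and put $B=P\cap h$. Every simplex
containing $q$ has a vertex in $A$.

First consider those with exactly one vertex $a\in A$. This vertex cannot lie on the
boundary of $h$. Fix a plane $H\subset h$ parallel to that boundary, and for $p$ off
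the boundary let $p^*$ be the point where the line $pq$ meets $H$. For a triple
$F\subseteq B$, the ray $\rho_a$ meets $\conv(F)$ if and only if
$a^*\in\conv(F^*)$. So $a$ contributes the planar depth $\sigma_{B^*}(a^*)$. The set
$B^*\cup\{a^*\}$ is in general position, since no three points of $P$ are coplanar
with $q$. Build the structure of Theorem~\ref{thm:2d} on $B^*$, choosing $s$
according to $n$, and query it with each $a^*$ (if $|B|<6$, count directly). This
takes $\tO(n)$ time, and with high probability the total error is at most
$\eps\sigma$.

The number of simplices with at least two vertices in $A$, containing $q$ or not, is
\[
  N=\sum_{j=2}^4\binom{|A|}{j}\binom{|B|}{4-j}\le|A|^2n^2=O(\sigma n\log^2n).
\]
We can draw one uniformly by choosing $j$ with probability proportional to its term
and then choosing the vertices. Lemma~\ref{lem:cand} with $T=O(n\log^2n)$ estimates
how many contain $q$, in $\tO(n)$ time and with error at most $\eps\sigma$. Add the
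two estimates, and use $\eps/2$ in place of $\eps$.
\end{proof}

\end{document}
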